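\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W_1}
\newcommand{\bF}{\bar F}
\newcommand{\bG}{\bar G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bal}{\mathrm{bal}}

\title[Mean-field approximations without backward equations]{Quantitative approximations for finite-state mean-field systems without backward equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

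\begin{document}

\begin{abstract}
We give short proofs of the quantitative approximation theorems of Ganguly and Xiang for finite-state mean-field particle systems. Their central limit approximation and their nonlinear diffusion approximations, with rates $n^{-1/3}$ and $n^{-1/2}$, all follow from one transport estimate. To prove it, we mollify the two time marginals, differentiate the transport cost between them, and test the optimal potentials against a single Euler step. No backward equation appears, and in the critical regime Lipschitz coefficients replace $C^3$ or $C^4$ coefficients. The Wright--Fisher approximation follows from one generation of multinomial resampling. We also include the concentration and moment bounds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and related literature}
Consider $n$ particles with finitely many states, each jumping at a rate determined by its own state and by the empirical measure. That measure is a Markov chain on a simplex, and its deterministic and diffusive limits go back to Kurtz~\cite{K70,K71}. Ganguly and Xiang~\cite{GX} recently made both limits quantitative in a general framework, in which the covariance may degenerate and the individual rates need not be continuous.

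Their Wasserstein bounds are proved by comparing generators on a solution of the backward Kolmogorov equation and then smoothing the test function. The same route was taken by Aljovin, Jara and Xiang~\cite{AJX} for the noisy voter model, and by Bertucci and Cecchin~\cite[Appendix~A]{BC} for chains on the torus. Its cost lies in bounding three or four derivatives of the backward solution. In~\cite{GX} this takes three separate lemmas. The first treats linear diffusions through the fundamental matrix. The second differentiates a stochastic flow up to four times and bounds all moments of the derivatives by induction. The third treats Wright--Fisher diffusions by combining a generation theorem, derivative estimates from~\cite{CXXZ} and Trotter's product formula. The purpose of this article is to prove the same theorems without any of these steps.

Several of our ingredients are known. Alfonsi, Corbetta and Jourdain~\cite{ACJ} differentiated the Wasserstein distance between two jump processes by means of Kantorovich potentials. Morange~\cite{M} did so for two uniformly parabolic Fokker--Planck equations, and Fournier and Perthame~\cite{FP} survey synchronous couplings for transport costs. For monotone finite-difference schemes, rates under Lipschitz assumptions are familiar from Krylov's method of shaking the coefficients~\cite{Kr}; see also Barles and Jakobsen~\cite{BJ} and Dong and Krylov~\cite{DK}. That method regularizes the backward solution through an auxiliary control problem. Our transport estimate can be viewed as a forward counterpart of it, in which Kantorovich duality takes the place of the control problem.

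For Wright--Fisher diffusions we use the classical link with iterated Bernstein operators; see Konstantopoulos, Yuan and Zazanis~\cite{KYZ} and Hirano and Namba~\cite{HN}. Treating drift and resampling separately goes back to Ethier~\cite{E} and is also done in~\cite{GX}. The Taylor expansion of the generator and the invariance of the simplex are as in~\cite{GX}. The concentration proof, here as there, is the hyperbolic cosine argument of Pinelis~\cite{P}. We reprove these three short facts and claim no novelty for them.

\subsection{Main results: scaling regimes and quantitative bounds}
A parameter $a_n$, built from the sizes of the drift and the covariance, separates two regimes. When $a_n$ is large, the empirical measure stays near an ODE trajectory (Theorems~\ref{thm:ode} and~\ref{thm:conc}) and its fluctuations are nearly Gaussian (Theorem~\ref{thm:clt}). When $a_n$ is of order one, the empirical measure itself is close to a diffusion (Theorems~\ref{thm:sde} and~\ref{thm:wf}). These statements contain the six theorems of~\cite[Section~2]{GX}, with the same rates and under the same or weaker hypotheses.

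The main step is Lemma~\ref{lem:transport}, which turns a generator error directly into a Wasserstein bound. We add noise of size $\theta$ to both marginals and consider the optimal transport cost between them for the cost function $\varphi(z)=(\theta^2+|z|^2)^{1/2}$. The added noise smooths the Kantorovich potentials, so the generator error can be evaluated on them. It also moves the points at which the coefficients are evaluated, but only by $O(\theta)$. This is harmless because $\varphi\geq\theta$, and Gronwall's inequality closes the argument. Theorems~\ref{thm:clt} and~\ref{thm:sde} then take one paragraph each.

\subsection{Organization of the paper}
Section~\ref{sec:framework} contains the model and the statements. Section~\ref{sec:comparison} proves the estimates common to both regimes. Sections~\ref{sec:ode} and~\ref{sec:critical} treat the ODE and critical regimes, respectively, and Section~\ref{sec:examples} gives an example with nonsmooth covariance. Appendix~\ref{app} states two textbook facts on duality and mollification.

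\medskip\noindent\textbf{Notations:}
The Euclidean norm is $|\cdot|$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|_{\op}$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_{\tr}$. Lipschitz constants of diffusion coefficients refer to $\|\cdot\|_{\HS}$. For a real function $f$ we put $\|D^jf\|=\sup_x\|D^jf(x)\|_{\op}$, and $\mathcal D$ is the class of smooth $f$ with $\|D^jf\|<\infty$ for all $j\geq1$. For integrable random vectors,
\[
 \cW(X,Y)=\sup\{|\EE f(X)-\EE f(Y)|: f\text{ is $1$-Lipschitz}\}
\]
is the $1$-Wasserstein distance between their laws. The letter $W$ denotes a standard Brownian motion.

\section{Framework and main results}\label{sec:framework}

\subsection{Configuration process and empirical characteristics}
Let $K\geq2$, let $\cP\subset\R^K$ be the probability simplex, and put $e_{kl}=e_l-e_k$, where $(e_k)$ is the standard basis. When the empirical measure of the $n$ particles is $r\in\cP$, each particle in state $k$ moves to $l\neq k$ at rate $H_{kl}(r)\in[0,\infty)$. The drift and covariance are
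\[
 F(r)=\sum_{k\ne l}r_kH_{kl}(r)e_{kl},\qquad
 G(r)=\sum_{k\ne l}r_kH_{kl}(r)e_{kl}e_{kl}^\top .
\]
The initial empirical measure $\mu_0$ is deterministic. All of these objects may depend on $n$, which we suppress.

\subsection{Scaling regimes}
Given $\alpha=\alpha(n)>0$ and $\beta=\beta(n)>0$, set
\[
 \bF=F/\alpha,\qquad \bG=G/\beta,\qquad a_n=(n\alpha/\beta)^{1/2}.
\]
Let $\mu_t$ be the empirical measure at time $t/\alpha$. It is a finite-state Markov chain that jumps from $r$ to $r+e_{kl}/n$ at rate $q_{kl}(r)=nr_kH_{kl}(r)/\alpha$, and
\begin{equation}\label{eq:moments}
 \sum_{k\ne l}q_{kl}\frac{e_{kl}}n=\bF,\qquad
 \sum_{k\ne l}q_{kl}\frac{e_{kl}e_{kl}^\top}{n^2}=\frac{\bG}{a_n^2}.
\end{equation}
The next assumption is in force throughout.

\begin{assumption}[General scaling]\label{ass:scaling}
There is $\Gamma<\infty$ such that $\tr\bG\leq\Gamma$ on $\cP$.
\end{assumption}

We fix $T>0$. Every bound below holds for each $n\geq1$, with a constant that depends only on the quantities listed. In particular, no convergence of $a_n$ is needed.

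\subsection{The ODE regime}

\begin{assumption}[ODE regime]\label{ass:ode}
The drift $\bF$ has a $C^1$ extension to a neighborhood of $\cP$, and for all $r,r'\in\cP$,
\begin{gather*}
 \|D\bF(r)\|_{\op}\leq\Lambda,\qquad
 \|D\bF(r)-D\bF(r')\|_{\op}\leq L_{DF}|r-r'|,\\
 \|\bG(r)-\bG(r')\|_{\tr}\leq L_G|r-r'|.
\end{gather*}
\end{assumption}

Let $\rho$ solve $\dot\rho_t=\bF(\rho_t)$ with $\rho_0=\mu_0$.

\begin{theorem}[Quantitative ODE approximation]\label{thm:ode}
Under Assumption~\ref{ass:ode}, $\rho_t\in\cP$ for all $t\geq0$. For every $p\geq2$ there is $C=C(p,T,\Lambda,\Gamma)$ such that
\[
 \EE\sup_{t\leq T}|\mu_t-\rho_t|^p\leq C(a_n^{-p}+n^{-p}).
\]
\end{theorem}

\begin{theorem}[Exponential concentration]\label{thm:conc}
Let Assumption~\ref{ass:ode} hold, let $\delta>0$, and put $u=\delta e^{-\Lambda T}$. Then
\[
 \PP\Bigl(\sup_{t\leq T}|\mu_t-\rho_t|\geq\delta\Bigr)
 \leq2\exp\Bigl\{-\frac{u^2a_n^2}{2(\Gamma T+\sqrt2\,ua_n^2/(3n))}\Bigr\}
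 \leq2\exp\Bigl\{-\frac{u^2(a_n^2\wedge n)}{2(\Gamma T+\sqrt2\,u/3)}\Bigr\}.
\]
\end{theorem}

Theorems~\ref{thm:ode} and~\ref{thm:conc} are proved in Section~\ref{sec:conc}. To describe the fluctuations, consider the Gaussian process
\begin{equation}\label{eq:linear}
 dY_t=D\bF(\rho_t)Y_t\,dt+\bG(\rho_t)^{1/2}\,dW_t,\qquad Y_0=0.
\end{equation}

\begin{theorem}[Central limit approximation]\label{thm:clt}
Under Assumption~\ref{ass:ode}, there is a constant $C=C(T,K,\Lambda,\Gamma,L_{DF},L_G)$ such that
\[
 \sup_{t\leq T}\cW\bigl(a_n(\mu_t-\rho_t),Y_t\bigr)
 \leq C\max\{a_n^{-1},\,a_n^{-1/2},\,(a_n/n)^{1/3}\}.
\]
\end{theorem}

Theorem~\ref{thm:clt} is proved in Section~\ref{sec:clt}.

\subsection{The critical diffusion regime}
Here we suppose that $a_n\geq a_*$ for some $a_*>0$, and we fix $c\geq a_*$. The choices $c=a_n$ and $c=\lim_{n\to\infty}a_n$ give the two versions of each bound in~\cite{GX}.

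\begin{assumption}[Critical regime]\label{ass:critical}
The drift $\bF$ has an $L$-Lipschitz extension to $\R^K$. For some $m$ there is an $L$-Lipschitz map $\Sigma:\R^K\to\R^{K\times m}$ with $\Sigma\Sigma^\top=\bG$ on $\cP$.
\end{assumption}

The corresponding assumptions in~\cite{GX} require $m=K$, a bounded $\Sigma$, and three or four bounded derivatives of $\bF$ and $\Sigma$. They imply Assumption~\ref{ass:critical}, and they allow $\Gamma=K\sup\|\Sigma\|_{\op}^2$. Let
\[
 dZ_t=\bF(Z_t)\,dt+c^{-1}\Sigma(Z_t)\,dW_t,\qquad Z_0=\mu_0.
\]
The rate of approximation improves under the balance condition
\begin{equation}\label{eq:balance}
 \sum_{k<l}|r_kH_{kl}(r)-r_lH_{lk}(r)|\leq C_{\bal}\,\alpha,\qquad r\in\cP.
\end{equation}
For $K=2$, this condition holds with $C_{\bal}=\sup_{\cP}|\bF|/\sqrt2$.

\begin{theorem}[Nonlinear diffusion approximation]\label{thm:sde}
Under Assumption~\ref{ass:critical}, there is a constant $C=C(T,K,L,\Gamma,a_*)$ such that
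\[
 \sup_{t\leq T}\cW(\mu_t,Z_t)\leq C\bigl(n^{-1/3}+|a_n^{-1}-c^{-1}|\bigr).
\]
If \eqref{eq:balance} holds, then $n^{-1/3}$ can be replaced by $n^{-1/2}$, with $C$ depending also on $C_{\bal}$.
\end{theorem}

Theorem~\ref{thm:sde} is proved in Section~\ref{sec:sde}.

The Wright--Fisher covariance has no Lipschitz factor, so it needs its own statement. Put $V(r)=\operatorname{diag}(r)-rr^\top$, and let $Z^{\mathrm{WF}}$ be any $\cP$-valued weak solution of
\[
 dZ^{\mathrm{WF}}_t=\bF(Z^{\mathrm{WF}}_t)\,dt+c^{-1}\bigl(2V(Z^{\mathrm{WF}}_t)\bigr)^{1/2}dW_t,\qquad Z^{\mathrm{WF}}_0=\mu_0.
\]
Such a solution exists when $\bF$ is Lipschitz on $\cP$ \cite[Chapter~8, Theorem~2.8]{EK}. Let $\mathfrak p:\R^K\to\R^{K-1}$ delete the last coordinate, let $E=\mathfrak p(\cP)$, and put $\mathfrak r(x)=(x,1-\sum_ix_i)$ for $x\in\R^{K-1}$. We write $C^\ell(E)$ for the restrictions to $E$ of functions that are $C^\ell$ near $E$.

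\begin{theorem}[Wright--Fisher diffusion approximation]\label{thm:wf}
Let $\ell=3$, or let $\ell=4$ and assume \eqref{eq:balance}. Suppose that $\bF\circ\mathfrak r\in C^\ell(E)$, with derivatives of orders $1,\dots,\ell$ bounded by $B$. Put $\varepsilon_n=\sup_{\cP}\|\bG-2V\|_{\tr}$. Then
\[
 \sup_{t\leq T}\cW(\mu_t,Z_t^{\mathrm{WF}})
 \leq C\bigl(n^{-(\ell-2)/\ell}+\varepsilon_n^{1/2}+|a_n^{-2}-c^{-2}|^{1/2}\bigr),
\]
where $C$ depends only on $T,K,B,\Gamma,a_*$ and, when $\ell=4$, on $C_{\bal}$.
\end{theorem}

The first term is $n^{-1/3}$ for $\ell=3$ and $n^{-1/2}$ for $\ell=4$. In~\cite{GX} the drift is assumed to be $C^6$. Theorem~\ref{thm:wf} is proved in Section~\ref{sec:wf}.

\section{Comparison estimates}\label{sec:comparison}

\subsection{The transport estimate}
For a drift $b(t,x)$ and a matrix function $\sigma(t,x)$, write
\[
 \cL^\sigma_tf=b(t,\cdot)\cdot\nabla f+\tfrac12\tr\bigl(\sigma\sigma^\top(t,\cdot)D^2f\bigr).
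\]

\begin{lemma}[Transport estimate]\label{lem:transport}
Let $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times m}$ be continuous, and $L$-Lipschitz in the space variable. Let
\[
 dY_t=b(t,Y_t)\,dt+\sigma(t,Y_t)\,dW_t,\qquad Y_0=x_0.
\]
Let $(X_t)_{t\leq T}$ be a bounded process with $X_0=x_0$, and let $\tau$ be a Borel matrix function with $\|\tau(t,X_t)-\sigma(t,X_t)\|_{\HS}\leq\eta$. Suppose that, for every $f\in\mathcal D$, the map $t\mapsto\EE f(X_t)$ is $C^1$ and
\begin{equation}\label{eq:defect}
 \Bigl|\frac d{dt}\EE f(X_t)-\EE\cL^\tau_tf(X_t)\Bigr|\leq\sum_{j=1}^\ell\kappa_j\|D^jf\|.
\end{equation}
Then, with $C=C(d,\ell,L,T)$,
\[
 \sup_{t\leq T}\cW(X_t,Y_t)\leq C\max\{\eta,\kappa_1,\kappa_2^{1/2},\dots,\kappa_\ell^{1/\ell}\}.
\]
\end{lemma}

\begin{proof}
Take any $\theta>0$ that is at least the maximum on the right. It suffices to prove the bound $C\theta$. Let $\zeta$ be independent of $X$ and $Y$, with a fixed smooth density supported in the unit ball. Put
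\[
 f_\theta(x)=\EE f(x+\theta\zeta),\qquad \varphi(z)=(\theta^2+|z|^2)^{1/2}.
\]
Let $\cT(t)$ be the minimum of $\EE\varphi(U-U')$ over all couplings $(U,U')$ of the laws of $X_t+\theta\zeta$ and $Y_t+\theta\zeta$. Note that $\cT(0)=\theta$. By Kantorovich duality (Lemma~\ref{lem:duality}),
\begin{equation}\label{eq:dual}
 \cT(t)=\max_{(f,g)}\bigl[\EE f_\theta(X_t)-\EE g_\theta(Y_t)\bigr],
\end{equation}
where the maximum is over $1$-Lipschitz functions satisfying $f(u)-g(u')\leq\varphi(u-u')$ for all $u,u'$.

\emph{Step 1: differentiating the cost.}
By Lemma~\ref{lem:mollifier}, the $j$th derivatives of $f_\theta$ and $g_\theta$ are bounded by $C_{d,j}\theta^{1-j}$. Hence \eqref{eq:defect}, It\^o's formula and $\EE\sup_{t\le T}|Y_t|^2<\infty$ show that the bracket in \eqref{eq:dual} is $C^1$ in $t$, with a derivative bounded uniformly in $(f,g)$. Thus $\cT$ is Lipschitz.

Fix $t\in(0,T)$ at which $\cT$ is differentiable, and a pair $(f,g)$ that is optimal at $t$. As a function of time, the bracket for this pair lies below $\cT$ and touches it at $t$, so their derivatives agree there. Since $\kappa_j\theta^{1-j}\leq\theta$, \eqref{eq:defect} gives
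\begin{equation}\label{eq:derivative}
 \cT'(t)\leq\EE\cL^\tau_tf_\theta(X_t)-\EE\cL^\sigma_tg_\theta(Y_t)+C\theta.
\end{equation}

\emph{Step 2: one Euler step.}
Take an optimal coupling $(U,U')$ at time $t$. By sampling from the conditional laws given $U$ and given $U'$, we may write
\[
 U=x+\theta\zeta,\qquad U'=y+\theta\zeta'.
\]
Here the random vectors $x$ and $y$ have the laws of $X_t$ and $Y_t$, both $\zeta$ and $\zeta'$ have the mollifying density, $\zeta$ is independent of $x$, and $\zeta'$ is independent of $y$. With $z=U-U'$ we have
\begin{equation}\label{eq:close}
 |x-y|\leq|z|+2\theta\leq3\varphi(z).
\end{equation}
In particular, $\cW(X_t,Y_t)\leq3\cT(t)$, and this holds at every $t\le T$. Put $A=3L+1$. Because $\eta\leq\theta\leq\varphi(z)$, the differences $\Delta b=b(t,x)-b(t,y)$ and $\Delta\sigma=\tau(t,x)-\sigma(t,y)$ satisfy
\[
 |\Delta b|\leq A\varphi(z),\qquad \|\Delta\sigma\|_{\HS}\leq A\varphi(z).
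\]
Let $W$ be a Brownian motion independent of $(x,\zeta,y,\zeta')$, and for $h\geq0$ set
\[
 \xi_h=h\,b(t,x)+\tau(t,x)W_h,\qquad \xi_h'=h\,b(t,y)+\sigma(t,y)W_h.
\]
Since $\zeta$ is independent of $(x,W)$ and $\zeta'$ is independent of $(y,W)$,
\begin{align*}
 \EE f_\theta(x+\xi_h)-\EE g_\theta(y+\xi'_h)
 &=\EE\bigl[f(U+\xi_h)-g(U'+\xi'_h)\bigr]\\
 &\leq\EE\,\varphi(z+h\Delta b+\Delta\sigma\,W_h)\\
 &\leq\EE\bigl(\varphi(z+h\Delta b)^2+h\|\Delta\sigma\|_{\HS}^2\bigr)^{1/2}\\
 &\leq\bigl((1+Ah)^2+A^2h\bigr)^{1/2}\,\cT(t).
\end{align*}
The three inequalities use, in order, the constraint on $(f,g)$, Jensen's inequality in $W_h$, and the fact that $\varphi$ is $1$-Lipschitz. At $h=0$ both ends equal $\cT(t)$, so we may compare their right derivatives at $0$. By It\^o's formula with frozen coefficients and dominated convergence, this gives
\[
 \EE\cL^\tau_tf_\theta(X_t)-\EE\cL^\sigma_tg_\theta(Y_t)\leq(A+A^2/2)\,\cT(t).
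\]
Together with \eqref{eq:derivative}, we get $\cT'\leq(A+A^2/2)\cT+C\theta$ almost everywhere. Gronwall's inequality gives $\cT\leq C\theta$ on $[0,T]$, and \eqref{eq:close} finishes the proof.
\end{proof}

\subsection{The empirical generator and its Taylor expansion}

\begin{lemma}[Generator comparison]\label{lem:taylor}
Let $r$ be a state of the chain, $y\in\R^K$, $\gamma>0$ and $f\in C^3$. Then
\[
 \sum_{k\ne l}q_{kl}(r)\Bigl[f\Bigl(y+\frac{\gamma e_{kl}}n\Bigr)-f(y)\Bigr]
 =\gamma\bF(r)\cdot\nabla f(y)+\frac{\gamma^2}{2a_n^2}\tr\bigl(\bG(r)D^2f(y)\bigr)+R,
\]
where
\begin{equation}\label{eq:R3}
 |R|\leq\frac{\gamma^3\Gamma}{a_n^2n}\|D^3f\|.
\end{equation}
If $\gamma=1$, $f\in C^4$ and \eqref{eq:balance} holds, then also
\begin{equation}\label{eq:R4}
 |R|\leq n^{-2}\bigl(C_{\bal}\|D^3f\|+\Gamma a_n^{-2}\|D^4f\|\bigr).
\end{equation}
When $\gamma=1$ and $y=r$, these norms may be taken over $\cP$.
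\end{lemma}

\begin{proof}
Expand each difference at $y$. The terms of orders one and two are given by \eqref{eq:moments}. Since $|e_{kl}|=\sqrt2$, \eqref{eq:moments} also gives, for $j\ge2$,
\[
 \sum_{k\ne l}q_{kl}(r)\,|e_{kl}/n|^j\leq(\sqrt2/n)^{j-2}\,\Gamma a_n^{-2}.
\]
The case $j=3$ proves \eqref{eq:R3}. For \eqref{eq:R4}, expand one order further and bound the remainder using $j=4$. As $e_{lk}=-e_{kl}$, the cubic term is
\[
 \frac1{6n^3}\sum_{k<l}\bigl(q_{kl}(r)-q_{lk}(r)\bigr)D^3f(y)[e_{kl},e_{kl},e_{kl}],
\]
and $\sum_{k<l}|q_{kl}-q_{lk}|\leq nC_{\bal}$ by \eqref{eq:balance}. Finally, if $q_{kl}(r)>0$, the segment from $r$ to $r+e_{kl}/n$ lies in $\cP$.
\end{proof}

\begin{lemma}[Invariance of the simplex]\label{lem:simplex}
If $\bF$ is $\Lambda$-Lipschitz on $\cP$, $h>0$ and $\sqrt2\Lambda h\leq1$, then $r+h\bF(r)\in\cP$ for all $r\in\cP$.
\end{lemma}

\begin{proof}
The coordinates of $\bF$ sum to zero. Given $k$, obtain $r'$ from $r$ by moving the mass $r_k$ to another state. Then $r'_k=0$, so $\bF_k(r')\geq0$. Hence $\bF_k(r)\geq-\sqrt2\Lambda r_k$, and $r_k+h\bF_k(r)\geq0$.
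\end{proof}

\section{The ODE regime: Proofs}\label{sec:ode}

\subsection{ODE approximation and exponential concentration}\label{sec:conc}

\begin{proof}[Proof of Theorems~\ref{thm:ode} and~\ref{thm:conc}]
By Lemma~\ref{lem:simplex}, the Euler polygons for $\rho$ with small step stay in $\cP$. Hence so does their limit $\rho$. The process $M_t=\mu_t-\mu_0-\int_0^t\bF(\mu_s)\,ds$ is a martingale, bounded on $[0,T]$, whose jumps have length $w=\sqrt2/n$. By \eqref{eq:moments}, $\EE|M_T|^2\leq v:=\Gamma T/a_n^2$. Gronwall's inequality gives
\begin{equation}\label{eq:gronwall}
 \sup_{t\leq T}|\mu_t-\rho_t|\leq e^{\Lambda T}M^*,\qquad M^*:=\sup_{t\leq T}|M_t|.
\end{equation}

We may assume $v>0$. For $u>0$, put $\lambda=u/(v+wu/3)$ and $\psi(x)=\cosh(\lambda|x|)$. The Hessian of $|x|^{2k}$ is at most $2k(2k-1)|x|^{2k-2}I$, so summing the power series gives $D^2\psi\leq\lambda^2\psi I$. Also $\psi(x+z)\leq e^{\lambda|z|}\psi(x)$. For $|z|=w$, Taylor's formula therefore yields
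\[
 \psi(x+z)-\psi(x)-\nabla\psi(x)\cdot z
 \leq\psi(x)(e^{\lambda w}-1-\lambda w)
 \leq\psi(x)\frac{\lambda^2w^2}{2(1-\lambda w/3)}=\psi(x)\frac{\lambda uw^2}{2v}.
\]
Since $w^2\sum_{k\ne l}q_{kl}\leq v/T$, the drift of $\psi(M_t)$ is at most $\lambda u\,\psi(M_t)/(2T)$. Thus $e^{-\lambda ut/(2T)}\psi(M_t)$ is a nonnegative supermartingale starting at $1$, and the maximal inequality gives
\begin{equation}\label{eq:tail}
 \PP(M^*\geq u)\leq\frac{e^{\lambda u/2}}{\cosh(\lambda u)}\leq2\exp\Bigl\{-\frac{u^2}{2(v+wu/3)}\Bigr\}.
\end{equation}
With \eqref{eq:gronwall}, this is the first bound of Theorem~\ref{thm:conc}. The second follows from $v+wu/3\leq(\Gamma T+\sqrt2u/3)/(a_n^2\wedge n)$.

The right side of \eqref{eq:tail} is at most $2e^{-u^2/(4v)}+2e^{-3u/(4w)}$. Integrating against $pu^{p-1}\,du$ gives $\EE(M^*)^p\leq C_p(v^{p/2}+w^p)$, which proves Theorem~\ref{thm:ode}.
\end{proof}

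\subsection{Linear diffusion approximation}\label{sec:clt}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Put $X_t=a_n(\mu_t-\rho_t)$. By \eqref{eq:gronwall} and Doob's inequality, $\EE|X_t|^2\leq4\Gamma Te^{2\Lambda T}$. For $f\in\mathcal D$, the forward equation of the chain and Lemma~\ref{lem:taylor} with $\gamma=a_n$ give
\[
 \frac d{dt}\EE f(X_t)=\EE\Bigl[a_n\bigl(\bF(\mu_t)-\bF(\rho_t)\bigr)\cdot\nabla f(X_t)+\tfrac12\tr\bigl(\bG(\mu_t)D^2f(X_t)\bigr)+R\Bigr],
\]
with $|R|\leq\Gamma(a_n/n)\|D^3f\|$. Since $\cP$ is convex, Assumption~\ref{ass:ode} gives
\[
 \bigl|a_n\bigl(\bF(\mu_t)-\bF(\rho_t)\bigr)-D\bF(\rho_t)X_t\bigr|\leq\frac{L_{DF}|X_t|^2}{2a_n},\qquad
 \|\bG(\mu_t)-\bG(\rho_t)\|_{\tr}\leq\frac{L_G|X_t|}{a_n}.
\]
Hence \eqref{eq:defect} holds for the coefficients of \eqref{eq:linear}, with $\tau=\sigma$, $\kappa_1=\kappa_2=C/a_n$ and $\kappa_3=\Gamma a_n/n$. These coefficients are continuous, and $\Lambda$-Lipschitz in space. Lemma~\ref{lem:transport} with $\eta=0$ gives the result.
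\end{proof}

\section{Critical SDE regime: Proofs}\label{sec:critical}

\subsection{Nonlinear diffusion approximation}\label{sec:sde}

\begin{proof}[Proof of Theorem~\ref{thm:sde}]
Apply Lemma~\ref{lem:transport} with $X=\mu$, $b=\bF$, $\sigma=\Sigma/c$ and $\tau=\Sigma/a_n$. Both $b$ and $\sigma$ have Lipschitz constant at most $L(1\vee a_*^{-1})$. On $\cP$ we have $\|\Sigma\|_{\HS}^2=\tr\bG\leq\Gamma$, so we may take $\eta=\Gamma^{1/2}|a_n^{-1}-c^{-1}|$. By Lemma~\ref{lem:taylor} with $\gamma=1$, \eqref{eq:defect} holds with $\kappa_1=\kappa_2=0$ and $\kappa_3=C/n$. This gives the rate $n^{-1/3}$. Under \eqref{eq:balance}, it holds with $\kappa_1=\kappa_2=0$ and $\kappa_3=\kappa_4=C/n^2$, which gives the rate $n^{-1/2}$.
\end{proof}

\subsection{Wright--Fisher diffusion approximation}\label{sec:wf}
Here one generation of the discrete Wright--Fisher model takes the place of the Euler step. The projected diffusion $Y=\mathfrak p(Z^{\mathrm{WF}})$ has generator
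\[
 \cL f=b\cdot\nabla f+c^{-2}\tr(VD^2f),\qquad b=\mathfrak p\circ\bF\circ\mathfrak r,
\]
where $V(x)=\operatorname{diag}(x)-xx^\top$ also for $x\in E$. Given $0<\theta\leq1$ and $f\in C^\ell(E)$, define
\[
 [f]=\max_{1\leq|\nu|\leq\ell}\theta^{|\nu|-1}\sup_E|\partial^\nu f|.
\]
For $x\in E$, let $S_N$ be a sum of $N$ independent vectors in $\R^{K-1}$, each equal to $e_i$ with probability $x_i$ and to $0$ otherwise. The Bernstein polynomial of $f$ is $B_Nf(x)=\EE f(S_N/N)$. Put
\[
 h=\frac{c^2}{2N},\qquad Qf(x)=(B_Nf)\bigl(x+hb(x)\bigr).
\]
We take $N\geq\ell$ so large that $h\leq1$ and that $x+hb(x)\in E$ for all $x\in E$, which Lemma~\ref{lem:simplex} allows. Below, $C$ depends only on the quantities listed in Theorem~\ref{thm:wf}. The constants in $O(\cdot)$ may depend on $n$, $c$, $\theta$ and the coefficients, but not on $N$, $f$ or $t$.

\begin{lemma}[One generation]\label{lem:generation}
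If $[f]\leq1$, then $[Qf]\leq1+Ch$, and $Qf=f+h\cL f+O(h^{3/2})$ uniformly on $E$.
\end{lemma}

\begin{proof}
The law of each summand is affine in $x$, so the product rule gives
\[
 \partial_{x_i}\EE g(S_N)=N\,\EE\bigl[g(S_{N-1}+e_i)-g(S_{N-1})\bigr]
\]
for any function $g$. Iterating and writing differences as integrals, we obtain the classical formula
\[
 \partial_{i_1\cdots i_j}B_Nf(x)=\frac{N!}{(N-j)!\,N^j}\int_{[0,1]^j}\EE\,(\partial_{i_1\cdots i_j}f)\Bigl(\frac{S_{N-j}+u_1e_{i_1}+\dots+u_je_{i_j}}N\Bigr)du.
\]
The prefactor is at most $1$ and the argument lies in $E$, so $[B_Nf]\leq1$.

By the chain rule, $\partial^\nu Qf(x)$ equals $(\partial^\nu B_Nf)(x+hb(x))$ plus terms that contain at least one factor $h$. Each such term is a product of derivatives of $b$ of orders between $1$ and $|\nu|$ with one derivative of $B_Nf$ of order between $1$ and $|\nu|$. As $\theta\leq1$, their sum is at most $Ch\theta^{1-|\nu|}$ in absolute value. This proves $[Qf]\leq1+Ch$.

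Finally, $Qf(x)=\EE f(x+\xi)$, where $x+\xi$ is the mean of $N$ independent samples with parameter $x+hb(x)$. Thus $\EE\xi=hb(x)$, $\EE\xi\xi^\top=2c^{-2}hV(x)+O(h^2)$ and $\EE|\xi|^3=O(h^{3/2})$. Taylor's formula gives the expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wf}]
Let $\theta=n^{-(\ell-2)/\ell}+\varepsilon_n^{1/2}+|a_n^{-2}-c^{-2}|^{1/2}$. Since $\cP$ has diameter $\sqrt2$, we may assume $\theta\leq1$. Put $X=\mathfrak p(\mu)$ and
\[
 \mathcal S(t)=\sup_{[f]\leq1}|\EE f(X_t)-\EE f(Y_t)|.
\]
On $\cP$ we have $\|a_n^{-2}\bG-2c^{-2}V\|_{\tr}\leq a_*^{-2}\varepsilon_n+2|a_n^{-2}-c^{-2}|\leq C\theta^2$. For $[f]\leq1$, Lemma~\ref{lem:taylor} applied to $f\circ\mathfrak p$ therefore gives
\[
 \Bigl|\frac d{dt}\EE f(X_t)-\EE\cL f(X_t)\Bigr|\leq C\bigl(\theta^2\theta^{-1}+n^{2-\ell}\theta^{1-\ell}\bigr)\leq C\theta.
\]
For $Y$, the corresponding difference is zero by It\^o's formula. The function $\cL f$ has Lipschitz constant $O(1)$ on $E$, and
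\begin{equation}\label{eq:increments}
 \EE|X_{t+s}-X_t|+\EE|Y_{t+s}-Y_t|=O(h^{1/2}),\qquad 0\leq s\leq h.
\end{equation}
Integrating over $[t,t+h]$ and using the expansion in Lemma~\ref{lem:generation}, we find
\[
 |\EE f(X_{t+h})-\EE Qf(X_t)|+|\EE f(Y_{t+h})-\EE Qf(Y_t)|\leq C\theta h+O(h^{3/2}).
\]
Since $[Qf]\leq1+Ch$, it follows that
\[
 \mathcal S(t+h)\leq(1+Ch)\mathcal S(t)+C\theta h+O(h^{3/2}).
\]
Iterating from $\mathcal S(0)=0$ gives $\mathcal S(t)\leq C\theta+O(h^{1/2})$ at the multiples of $h$ in $[0,T]$. By \eqref{eq:increments}, the same holds at all $t\leq T$. Letting $N\to\infty$, we obtain $\mathcal S\leq C\theta$ on $[0,T]$.

Now let $g$ be $1$-Lipschitz on $\R^K$. Then $g\circ\mathfrak r$ is $\sqrt K$-Lipschitz. By Lemma~\ref{lem:mollifier}, its mollification $f=(g\circ\mathfrak r)_\theta$ satisfies $[f]\leq C$ and $|f-g\circ\mathfrak r|\leq C\theta$. Hence
\[
 |\EE g(\mu_t)-\EE g(Z_t^{\mathrm{WF}})|\leq C\mathcal S(t)+C\theta\leq C\theta.\qedhere
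\]
\end{proof}

\section{Examples and applications}\label{sec:examples}
The noisy voter, Moran, Curie--Weiss and autocatalytic models are treated in~\cite[Section~5]{GX}. The theorems above can be used wherever that section invokes its main theorems. We add a model that falls outside its smoothness assumptions.

Suppose that conversion between two species is limited by the rarer one:
\[
 H_{kl}(r)=(r_k\wedge r_l)^2/r_k,\qquad H_{kl}(r)=0\ \text{ if }r_k=0.
\]
Take $\alpha=1/n$ and $\beta=1$, so that $a_n=1$. Opposite fluxes are equal, so $\bF=0$ and \eqref{eq:balance} holds with $C_{\bal}=0$. The matrix $\Sigma(r)$ with columns $(r_k\wedge r_l)e_{kl}$, $k\ne l$, is a Lipschitz factor of $\bG$, and $\tr\bG\le2$. Theorem~\ref{thm:sde} with $c=1$ gives
\[
 \sup_{t\leq T}\cW(\mu_t,Z_t)\leq C(T,K)\,n^{-1/2}.
\]
No differentiable factor exists, because $\bG_{12}(r)=-2(r_1\wedge r_2)^2$ is not differentiable where $r_1=r_2>0$.

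\appendix
\section{Auxiliary lemmas}\label{app}

\begin{lemma}[Kantorovich duality]\label{lem:duality}
Let $\varphi:\R^d\to[0,\infty)$ be $1$-Lipschitz, and let $P,P'$ be probability measures on $\R^d$ with finite first moments. Then
\[
 \min_{U\sim P,\ U'\sim P'}\EE\varphi(U-U')=\max_{(f,g)}\Bigl(\int f\,dP-\int g\,dP'\Bigr),
\]
where $f,g$ range over $1$-Lipschitz functions with $f(u)-g(u')\leq\varphi(u-u')$ for all $u,u'$. Both extrema are attained.
\end{lemma}

This is \cite[Theorem~5.10]{V} for the cost $\varphi(u-u')$. The optimal potentials given there are infima or suprema of $1$-Lipschitz functions, and so are $1$-Lipschitz.

\begin{lemma}[Mollification]\label{lem:mollifier}
Let $\zeta$ have a fixed smooth density supported in the unit ball of $\R^d$, and let $f$ be $1$-Lipschitz. For $\theta>0$, the function $f_\theta(x)=\EE f(x+\theta\zeta)$ satisfies $|f_\theta-f|\leq\theta$ and $\|D^jf_\theta\|\leq C_{d,j}\theta^{1-j}$ for $j\geq1$.
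\end{lemma}

\begin{proof}
The first bound holds because $|\zeta|\leq1$. For the second, write $f_\theta$ as a convolution. Put one derivative on $f$, whose weak gradient is bounded by $1$, and the other $j-1$ on the rescaled density.
\end{proof}

\end{document}
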